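\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kb}{\bar{k}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Artin's conjecture for pairs of cubic forms]
{Stable Pencils, Curve Sections and Artin's Conjecture\\
for Pairs of Cubic Forms over $p$-adic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two cubic forms in $19$ variables over a $p$-adic field
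have a nontrivial common zero as soon as the residue field has more than
$400$ elements. The number of variables is best possible, and there is no
condition on the residue characteristic or on the ramification. This
settles the first open case of a problem of Heath-Brown on systems of
cubic forms. The proof shows that the reduction of a minimal model always
has an absolutely irreducible component of multiplicity one. An effective
Bertini theorem and Weil's inequality then produce a nonsingular point.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Our main purpose is to establish the following case of Artin's
conjecture (cf.\ Theorem~\ref{Main}).

\begin{theorem*}
Let $K$ be a finite extension of $\QQ_p$ whose residue field has $q$
elements. If
\begin{equation}\label{Range}
n\geq 19\qquad\text{and}\qquad q>400,
\end{equation}
then any two cubic forms in $K[x_1,\dots,x_n]$ have a nontrivial common
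zero in $K^n$.
\end{theorem*}

The statement is false for $n=18$ over every $K$
(Example~\ref{Sharp}).

Two results on finite fields enter the proof. The first is geometric.
Call a pencil of cubic forms over a finite field $k$ \emph{stable} if no
member vanishes on a $k$-linear subspace of codimension at most $3$, and
the whole pencil does not vanish on one of codimension at most $6$. We
show that the base locus of a stable pencil is a complete intersection
with an absolutely irreducible component that is defined over $k$ and has
multiplicity one. This occupies Sections~\ref{Pencils}
and~\ref{Components}, and holds over every finite field. The second
result says that such a complete intersection has a nonsingular
$k$-rational point when $q>400$. It is proved in Sections~\ref{Bertini}
and~\ref{Points}. The two are combined in Section~\ref{Models}, where we
also give an application to rational points.

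Let us place the theorem among earlier results. Artin's conjecture
predicts that $r$ cubic forms in more than $9r$ variables over $K$ have a
nontrivial common zero. For $r=1$ this is a theorem of
Lewis~\cite{Lewis}. Ax and Kochen~\cite{AK} proved it for all $r$,
provided that $p$ is large in terms of $r$ and $[K:\QQ_p]$. The effective
form of their transfer principle, due to Brown~\cite{Brown}, involves
towers of exponentials, and the method does not apply to fields of small
residue characteristic. Heath-Brown~\cite{HBquad} showed that for systems
of quadratic forms it is enough for the \emph{cardinality} of the residue
field to be large. At the end of~\cite{HBicm} he asked for the same
result for $r$ cubic forms, and noted that it was known only for $r=1$.
The closest result with the conjectured number of variables is that of
Zahid~\cite{Zahid}, who treated a cubic and a quadratic form in $14$
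variables for $q>293$.

There are also results that hold for small primes but require many more
variables. Dumke~\cite{Dumke} proved that $132$ variables suffice for two
cubic forms over $\QQ_p$. For general $r$, bounds that are quadratic in
$r$ have recently been obtained; see~\cite{Dietmann}. In the other
direction, the recent preprint~\cite{Semi} exhibits three cubic forms in
$28$ variables with no nontrivial zero over $\QQ_2$. So some restriction
on the residue field is needed for cubic systems in general. As far as we
know, no practical bound for $p$ was available for two cubic forms in
$19$ variables, and the conjecture for such pairs was not known over any
dyadic field.

We use the classical method of minimal models, as applied to systems by
Birch and Lewis~\cite{BL} and Schmidt~\cite{Schmidt}. The idea of
exploiting the conjugates of a component of small degree comes from the
work of Laxton and Lewis~\cite{LL} on single forms. The new point is the
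analysis of these components in codimension two. Passing to a curve
section goes back to Lang and Weil~\cite{LW}, and our Bertini theorem
adapts the logarithmic derivative method of Lecerf~\cite{Lecerf}.

We do not settle the case $q\leq400$, nor Heath-Brown's problem for
$r\geq3$.

\section{Stable Pencils of Cubic Forms}\label{Pencils}

Throughout Sections~\ref{Pencils} to~\ref{Points}, $k$ is a finite field
with $q$ elements, of any characteristic, and $\kb$ is an algebraic
closure. Let $R=\kb[x_1,\dots,x_n]$, and let $R_1$ be its space of linear
forms. For a subspace $W\subset R_1$, we write $(W)$ for the ideal and
$\kb[W]$ for the subalgebra generated by $W$. A subspace of $R$, or a
subvariety, is \emph{rational} if it is stable under the Galois group of
$\kb/k$. The word \emph{conjugate} refers to this group.

A \emph{pencil} is a rational two-dimensional space $L\subset R$ of cubic
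forms, and its \emph{members} are its nonzero elements. We say that $L$
is \emph{stable} if the following conditions hold.
\begin{enumerate}
\item[(S1)] No member with coefficients in $k$ lies in $(W)$, for a
rational subspace $W\subset R_1$ with $\dim W\leq3$.
\item[(S2)] $L\not\subset(W)$ for every rational subspace
$W\subset R_1$ with $\dim W\leq6$.
\end{enumerate}
These conditions concern rational subspaces only. The aim of this section
is to draw conclusions from them over $\kb$.

Any two subspaces $E,E'$ of $R_1$ are spanned by subsets of a common
basis. Hence $\kb[E]\cap\kb[E']=\kb[E\cap E']$. For any space $M$ of
forms there is therefore a smallest subspace $E(M)\subset R_1$ with
$M\subset\kb[E(M)]$. It is rational if $M$ is.

For the rest of the section, $L$ is a stable pencil.

\begin{lemma}\label{Eight}
We have $\dim E(L)\geq8$.
\end{lemma}

\begin{proof}
Since $L\subset(E(L))$, condition (S2) gives $\dim E(L)\geq7$. If
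equality holds, then $L$ is spanned by two cubic forms over $k$ in seven
variables. By Chevalley's theorem they have a nontrivial common zero over
$k$. The forms in $E(L)$ that vanish at this zero make up a rational
subspace $W$ of dimension $6$ with $L\subset(W)$, contrary to (S2).
\end{proof}

\begin{lemma}\label{Three}
There are no two-dimensional subspaces $W_1,W_2,W_3$ of $R_1$ whose sum
is direct and such that $L\subset(W_i)$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
Take a basis of $R_1$ that contains a basis of each $W_i$. Every monomial
of a member of $L$ then has one factor in each $W_i$. Hence
$\dim E(L)\leq6$, which contradicts Lemma~\ref{Eight}.
\end{proof}

\begin{proposition}\label{Irred}
Every member of $L$ is irreducible over $\kb$.
\end{proposition}

\begin{proof}
A reducible member $h$ has a linear factor $u$. Let $U$ be the span of
the conjugates of $u$; it is rational. If $h$ is proportional to a form
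over $k$, then every conjugate of $u$ divides $h$. Thus $\dim U\leq3$ and
$h\in(U)$, contrary to (S1).

Otherwise the conjugates of $h$ span $L$. So $L\subset(U)$, and
$\dim U\geq7$ by (S2). Choose linearly independent conjugates
$u_1,\dots,u_7$ of $u$, and for each $i$ a member $h_i$ divisible by
$u_i$. At most three of the $h_i$ are proportional to any given member.
Number them so that proportional ones are consecutive. Then $h_i$ and
$h_{i+3}$ span $L$, so $L\subset(u_i,u_{i+3})$ for $i=1,2,3$. This
contradicts Lemma~\ref{Three}.
\end{proof}

\begin{proposition}\label{NoLinear}
If $W\subset R_1$ is any subspace with $L\subset(W)$, then
$\dim W\geq3$.
\end{proposition}

\begin{proof}
By Proposition~\ref{Irred}, it is enough to exclude $\dim W=2$. We have
$L\subset(W')$ for every conjugate $W'$ of $W$. By (S2), the conjugates
together span a space of dimension at least $7$. We note two facts.
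\begin{enumerate}
\item[(a)] No three conjugates have a sum of dimension $6$.
\item[(b)] No three conjugates contain a common nonzero form $u$ and have
a sum of dimension $4$.
\end{enumerate}
Fact (a) is Lemma~\ref{Three}. In the situation of (b), write the three
conjugates as $\langle u,m_j\rangle$. Every element of $L$ is then
congruent modulo $u$ to a scalar multiple of $m_1m_2m_3$. So some member
is divisible by $u$, which Proposition~\ref{Irred} forbids.

Two-dimensional subspaces that meet pairwise nontrivially either lie in a
common three-dimensional space or contain a common line. The first
alternative is impossible here, and the second contradicts (b). Hence
there are conjugates $W_1,W_2$ with $W_1\cap W_2=0$. Put $U=W_1+W_2$. By
(a), every conjugate meets $U$ nontrivially. We can therefore find
conjugates
\[
W_i=\langle u_i,z_i\rangle,\qquad u_i\in U\qquad(i=3,4,5),
\]
with $z_3,z_4,z_5$ linearly independent modulo $U$. Extend these three
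forms to a basis $(z_j)$ of a complement of $U$.

We claim that each $u_i$ lies in $W_1$ or in $W_2$. Any $h\in L$ belongs
to $(W_1)\cap(W_2)$, so it can be written
\[
h=h_0+\sum_j z_jB_j,\qquad h_0\in\kb[U],
\]
where each $B_j$ is bilinear in the variables of $W_1$ and those of
$W_2$. Since $h\in(u_i,z_i)$, the form $u_i$ divides $B_j$ for all
$j\neq i$. Now a linear factor of a nonzero bilinear form lies in $W_1$
or in $W_2$. If $u_i$ lies in neither, then $B_j=0$ for all $j\neq i$ and
all $h$. This gives $\dim E(L)\leq5$, contrary to Lemma~\ref{Eight}. The
claim follows.

After renumbering we may assume that $u_3,u_4\in W_1$. If they are
independent, then $W_2,W_3,W_4$ violate (a). If they are proportional,
then $W_1,W_3,W_4$ violate (b).
\end{proof}

\begin{remark}
Proposition~\ref{NoLinear} is of the same nature as the results of
Kazhdan and Polishchuk~\cite{KP}, which compare linear subspaces of
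hypersurfaces over a perfect field and over its algebraic closure. We
have given a direct proof of the case that we need.
\end{remark}

\section{Components of the Base Locus}\label{Components}

Let $L$ be a stable pencil with a basis $f,g$ defined over $k$, and let
$X\subset\kb^n$ be the affine cone $f=g=0$. By Proposition~\ref{Irred},
$X$ is a complete intersection of codimension $2$ and degree $9$. By a
\emph{component} we mean an irreducible component over $\kb$, with its
reduced structure.

\begin{theorem}\label{Simple}
The base locus of a stable pencil has a rational component of
multiplicity one.
\end{theorem}

The main step is to control components of degree $3$. We use the
following case of the classification of varieties of minimal degree,
which is valid in every characteristic~\cite{EH}.

\begin{theorem*}[Del Pezzo--Bertini]
Let $D\subset\kb^n$ be an irreducible cone of codimension $2$ and degree
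$3$ that lies in no hyperplane. Then its ideal $I(D)$ is generated by the
$2\times2$ minors of a $2\times3$ matrix of linear forms.
\end{theorem*}

For such a cone, let $E_D=E(I(D)_2)$, where $I(D)_2$ is the space of
quadratic forms in $I(D)$. The space $E_D$ lies in the span of the six
entries of the matrix. Thus
\begin{equation}\label{Square}
\dim E_D\leq6\qquad\text{and}\qquad I(D)\subset(E_D)^2.
\end{equation}

\begin{lemma}\label{Cubic}
A component $D$ of $X$ of degree $3$ lies in no hyperplane and is not
rational.
\end{lemma}

\begin{proof}
If $D$ lies in the hyperplane $u=0$, then it is a cubic hypersurface in
that hyperplane. The restrictions of $f$ and $g$ are scalar multiples of
its equation. So some member of $L$ is divisible by $u$, contrary to
Proposition~\ref{Irred}. Hence \eqref{Square} applies. If $D$ were
rational, then $E_D$ would be rational, and $L\subset(E_D)$ would
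contradict (S2).
\end{proof}

\begin{proposition}\label{Scrolls}
The scheme $X$ is not the union of three distinct conjugate components of
degree $3$.
\end{proposition}

\begin{proof}
Suppose that $X=D_0\cup D_1\cup D_2$ is such a union. Each component has
multiplicity one, so the complete intersection $X$ is reduced. The pencil
$L$ remains stable when regarded as a pencil in $\kb[E(L)]$. We may
therefore discard the other variables and assume that $E(L)=R_1$. Then
$n\geq8$ by Lemma~\ref{Eight}. Put $E_i=E_{D_i}$, and let
$V_i\subset\kb^n$ be the subspace on which $E_i$ vanishes.

\emph{Step $1$: if $i\neq j$, no nonzero quadratic form vanishes on
$D_i\cup D_j$.}
Such a form $Q$ would be irreducible, because $D_i$ lies in no
hyperplane. Since $f$ is irreducible, $Q=f=0$ is a complete intersection
of degree $6$. It contains $D_i\cup D_j$, which also has degree $6$. So
it is reduced and equal to this union. Hence $g\in(Q,f)$, and $L$ has a
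member divisible by $Q$. This contradicts Proposition~\ref{Irred}.

\emph{Step $2$: the spaces $E_i$.}
Let $i\neq j$. Expand a member of $L$ as a polynomial in a set of
variables complementary to $E_i+E_j$, with coefficients in
$\kb[E_i+E_j]$. Both $I(D_i)$ and $I(D_j)$ are generated by elements of
this subalgebra, so every coefficient lies in $I(D_i)\cap I(D_j)$. By
Step~1, this ideal contains no nonzero form of degree at most $2$. Hence
$L\subset\kb[E_i+E_j]$, that is,
\[
E_i+E_j=R_1\qquad\text{and}\qquad V_i\cap V_j=0.
\]
Next, take a basis of $R_1$ adapted to $E_i$ and $E_j$. By
\eqref{Square}, each monomial of a member of $L$ has at least two factors
in $E_i$ and at least two in $E_j$. It therefore has one in
$E_i\cap E_j$. Proposition~\ref{NoLinear} now gives
$\dim(E_i\cap E_j)\geq3$, and so $\dim E_i+\dim E_j\geq n+3\geq11$. The
spaces $E_i$ are conjugate, so they all have dimension $6$.

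Consequently, the entries of the matrix $A_i$ that defines $D_i$ are
linearly independent. So $D_i$ is the product of $V_i$ with the cone of
$2\times3$ matrices of rank at most $1$. It has multiplicity $3$ at the
points of $V_i$ and is nonsingular elsewhere. Moreover
$\dim V_i=n-6\geq2$.

\emph{Step $3$: tangent cones along $V_0$.}
Since $f,g\in I(D_0)$, there are row vectors $\lambda,\mu$ of linear
forms such that
\[
f=\det\begin{pmatrix}A_0\\ \lambda\end{pmatrix},\qquad
g=\det\begin{pmatrix}A_0\\ \mu\end{pmatrix}.
\]
Let $v\in V_0$ be nonzero. Then $A_0(v)=0$, and
\begin{equation}\label{Taylor}
f(v+x)=\det\begin{pmatrix}A_0(x)\\ \lambda(v)\end{pmatrix}+f(x),\qquad
g(v+x)=\det\begin{pmatrix}A_0(x)\\ \mu(v)\end{pmatrix}+g(x).
\end{equation}
As $v\notin V_1\cup V_2$, the multiplicity of $X$ at $v$ is
$3+\varepsilon$, where $\varepsilon\leq2$ is the number of indices
$j\in\{1,2\}$ with $v\in D_j$.

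If $\lambda(v)$ and $\mu(v)$ were dependent, then by \eqref{Taylor} one
member of $L$ would vanish to order $3$ at $v$, while all members vanish
to order at least $2$. The multiplicity would then be at least $6$. So
these vectors are independent. Let $\gamma(v)\neq0$ be a column vector
annihilated by both.

The two quadratic forms in \eqref{Taylor} have rank $4$ and are not
proportional. They form a regular sequence, and therefore define the
tangent cone of $X$ at $v$. This cone has degree $4$, and its support is
\[
D_0\ \cup\ \{x : A_0(x)\gamma(v)=0\}.
\]
Hence $\varepsilon=1$. If $D_j$ is the unique component other than $D_0$
through $v$, its tangent space is
\begin{equation}\label{Tangent}
T_vD_j=\{x : A_0(x)\gamma(v)=0\}.
\end{equation}

\emph{Step $4$: conclusion.}
By Step~3, every nonzero point of $V_0$ lies on exactly one of $D_1$ and
$D_2$. Since $V_0$ is irreducible, we may number the components so that
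$V_0\subset D_1$ and $V_0\cap D_2=\{0\}$. The Galois group permutes the
three components cyclically. Applying an element that takes $D_0$ to
$D_1$, we get $V_1\cap D_0=\{0\}$.

Fix a nonzero $w\in V_1$. Then $A_0(w)$ has rank $2$, because
$w\notin D_0$. For every nonzero $v\in V_0$ we have $w\in T_vD_1$, so
\eqref{Tangent} shows that $\gamma(v)$ spans the kernel of $A_0(w)$.
Using \eqref{Tangent} again, we see that $T_vD_1$ does not depend on $v$.

On the other hand, $A_1(v)=\alpha\otimes\beta$ has rank one. The tangent
space at this point to the cone of matrices of rank at most $1$ is
$\alpha\otimes\kb^3+\kb^2\otimes\beta$, and this space determines
$\alpha\otimes\beta$ up to a scalar. So the matrices $A_1(v)$, for
$v\in V_0$, are all proportional. This is impossible, since $A_1$ is
injective on $V_0$ and $\dim V_0\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Simple}]
Group the components of $X$ into Galois orbits. Suppose that the $i$-th
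orbit consists of $a_i$ components of degree $\delta_i$ and multiplicity
$m_i$. B\'ezout's theorem gives
\[
\sum_i a_im_i\delta_i=9.
\]
Thus $am\delta$ is odd for some orbit. If $am=1$, we are done. Otherwise
$am\geq3$, and so $\delta$ is $1$ or $3$. Proposition~\ref{NoLinear}
excludes $\delta=1$. If $\delta=3$, then $(a,m)$ is $(1,3)$ or $(3,1)$,
and there are no other components. The first case is excluded by
Lemma~\ref{Cubic}, and the second by Proposition~\ref{Scrolls}.
\end{proof}

\section{An Effective Bertini Theorem}\label{Bertini}

We need irreducible curve sections over fields of moderate size, with no
restriction on the characteristic. The linear system in the next proof is
the one used for recombining local factors in~\cite{BHKS}
and~\cite{Lecerf}. We obtain the degree bound by keeping track of the
order at which each new equation appears.

\begin{proposition}\label{EffBertini}
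Let $P\in k[t_1,\dots,t_e,z]$ be absolutely irreducible of total degree
$\delta$. Assume that $P$ is monic of degree $\delta$ in $z$, and that
$P(0,z)$ has distinct roots. Then there is a nonzero polynomial
$\Theta\in\kb[a_1,\dots,a_e]$ with
\begin{equation}\label{Theta}
\deg\Theta\leq\sum_{\nu=1}^{\delta-1}
\left\lfloor\frac{\delta(\delta-1)}{\nu}\right\rfloor
\end{equation}
such that $P_a(t,z)=P(a_1t,\dots,a_et,z)$ is absolutely irreducible
whenever $\Theta(a)\neq0$.
\end{proposition}

\begin{proof}
We may assume $\delta\geq2$. By Hensel's lemma,
$P=\prod_{i=1}^{\delta}(z-\varphi_i)$ with
$\varphi_i\in\kb[[t_1,\dots,t_e]]$. For a vector
$\mu=(\mu_1,\dots,\mu_\delta)$, put
\[
G=\sum_{i=1}^{\delta}\mu_i\,\frac{P_a(t,z)}{z-\varphi_i(at)}
 =\sum_{j\geq0}\ \sum_{0\leq h<\delta}c_{hj}(a,\mu)\,t^jz^h .
\]
Each $c_{hj}$ is linear in $\mu$ and homogeneous of degree $j$ in $a$.
Consider the following linear equations in $\mu$:
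\begin{equation}\label{System}
c_{hj}(a,\mu)=0\qquad(h+j\geq\delta).
\end{equation}

Suppose that $P_a=P'P''$ with both factors monic in $z$, and let $\mu$ be
the indicator vector of the roots of $P'$. Then $G=P''\,\partial_zP'$ has
total degree less than $\delta$, so $\mu$ solves \eqref{System}. A proper
factorization thus gives two independent solutions. Hence $P_a$ is
absolutely irreducible whenever \eqref{System} has rank at least
$\delta-1$.

Now let the $a_i$ be indeterminates, and work over an algebraic closure
of $\kb(a)$. Then $P_a$ is irreducible. Indeed, suppose that a product
$\prod_{i\in I}(z-\varphi_i(at))$ is a polynomial in $t$. Then the
coefficients of $\prod_{i\in I}(z-\varphi_i)$ have only finitely many
nonzero homogeneous parts, so this product is a polynomial factor of $P$.

For $1\leq\nu<\delta$, put
$\sigma_\nu=\lfloor\delta(\delta-1)/\nu\rfloor$. We claim that the
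equations \eqref{System} with $j\leq\sigma_\nu$ have rank at least
$\delta-\nu$. If not, they have a nonzero solution $\mu$ with
$\mu_1=\dots=\mu_\nu=0$. Let $G_0$ be the sum of the terms of $G$ with
$j\leq\sigma_\nu$. It has total degree at most $\delta-1$, and
\begin{equation}\label{Branch}
G_0(t,\varphi_i(at))\equiv\mu_i\,\partial_zP_a(t,\varphi_i(at))
\pmod{t^{\sigma_\nu+1}}.
\end{equation}
Hence $G_0$ vanishes to order at least $\sigma_\nu+1$ at $\nu$ distinct
nonsingular points of the irreducible curve $P_a=0$. As
$\nu(\sigma_\nu+1)>\delta(\delta-1)$, B\'ezout's theorem forces $G_0=0$.
Setting $t=0$ in \eqref{Branch} then gives $\mu=0$. This contradiction
proves the claim.

For $\nu=\delta-1,\dots,1$ in turn, we can therefore pick an equation
with $j\leq\sigma_\nu$ that is independent of those already picked. Take
for $\Theta$ a nonzero minor of order $\delta-1$ of these equations. It
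satisfies \eqref{Theta}.
\end{proof}

For $\delta\leq9$, the right-hand side of \eqref{Theta} is at most
\begin{equation}\label{Number}
72+36+24+18+14+12+10+9=195.
\end{equation}

\section{Nonsingular Points of Complete Intersections}\label{Points}

We begin with a form of Weil's inequality for a component of a curve that
may be reducible or nonreduced. For integral curves, compare~\cite{AP}
and~\cite{LY}.

\begin{lemma}\label{Curve}
Let $C\subset\PP^3_k$ be a complete intersection of two cubic surfaces.
Let $C_0$ be an absolutely irreducible component of $C$ that is defined
over $k$ and has multiplicity one. Then $C$ has at least $q+1-20\sqrt q$
nonsingular $k$-rational points.
\end{lemma}

\begin{proof}
Let $\widetilde C$ be the normalization of $C_0$, let $\gamma$ be its
genus, and let $\rho:\widetilde C\to C$ be the natural finite map. The
dualizing sheaf of $C$ is $\OO_C(2)$. Duality for finite maps gives
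\[
\rho_*\omega_{\widetilde C}=\mathfrak c\otimes\OO_C(2),\qquad
\mathfrak c=\mathcal{H}om(\rho_*\OO_{\widetilde C},\OO_C).
\]
The map $\rho$ is an isomorphism over the generic point of $C_0$. Hence
$\phi\mapsto\rho^*(\phi(1))$ identifies $\mathfrak c$ with a nonzero ideal
$\OO_{\widetilde C}(-B)$, where $B$ is an effective divisor.

Let $x\in C_0$, and suppose that some $\phi(1)$ is a unit at $x$. Then
$\OO_{C,x}$ is a direct summand of $(\rho_*\OO_{\widetilde C})_x$. In
particular it is a domain, over which the latter module is torsion-free
of rank one. So the two coincide, and $C$ is nonsingular at $x$. It
follows that $B$ contains every point above a singular point of $C$.

Taking degrees, we find $2\gamma-2+\deg B=2\deg C_0\leq18$. By Weil's
inequality, the number of points of $\widetilde C(k)$ outside $B$ is at
least
\[
q+1-2\gamma\sqrt q-\deg B\ \geq\ q+1-(2\gamma+\deg B)\sqrt q
\ \geq\ q+1-20\sqrt q .
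\]
These points map to distinct nonsingular points of $C$.
\end{proof}

\begin{theorem}\label{Smooth}
Let $f,g$ be cubic forms over $k$ that span a stable pencil. If $q>400$,
then they have a common zero in $k^n$ at which their gradients are
linearly independent.
\end{theorem}

\begin{proof}
Let $X$ be the cone $f=g=0$. By Theorem~\ref{Simple}, it has a rational
component $X_0$ of multiplicity one. Let $\delta\leq9$ be the degree of
$X_0$, and put $e=n-3$. Choose a point $\xi\in X_0(\kb)$ at which $X$ is
nonsingular.

We first choose linear forms $\ell_0,\dots,\ell_e$ over $k$, one at a
time. We require each of them to lower by one the dimensions of the
sections of $X$ and of $T_\xi X$ cut out by its predecessors. Such a
section of $X$ has at most $9$ components. So at each stage we have to
avoid at most $10$ proper $k$-subspaces of the space of linear forms,
which is possible.

Complete these forms to a coordinate system $(\ell,y,z)$ over $k$. The
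projection $\ell$ is finite on $X$, and the quartic form
$J=\partial(f,g)/\partial(y,z)$ does not vanish at $\xi$. Hence $k(X_0)$
is a separable extension of $k(\ell)$ of degree $\delta$. It is generated
by $z+cy$ for all but at most $\binom{\delta}{2}\leq36$ values of
$c\in k$. After a change of coordinates, we may assume that it is
generated by $z$. The minimal polynomial $P(\ell,z)$ of $z$ is then an
absolutely irreducible form of degree $\delta$, monic in $z$.

Let $\Delta(\ell)$ be the product of the discriminant of $P$ with respect
to $z$ and the norm of $J$ from $k(X_0)$ to $k(\ell)$. It is a nonzero
form of degree
\[
\delta(\delta-1)+4\delta\leq108<q.
\]
After a linear change of the $\ell_i$ over $k$, we may therefore assume
that $\Delta(1,0,\dots,0)\neq0$. Over the open set $\Delta\neq0$, the
projection $X\to\mathbb A^{e+1}$ is \'etale at every point of $X_0$. Over
the same set the hypersurface $P=0$ is nonsingular, so the finite
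birational map from $X_0$ to it is an isomorphism.

Apply Proposition~\ref{EffBertini} to $P(1,t_1,\dots,t_e,z)$. By
\eqref{Number}, there is an $a\in k^e$ with $a_1\Theta(a)\neq0$. Let
$\Lambda\subset\PP^e$ be the line through $(1:0:\dots:0)$ and
$(0:a_1:\dots:a_e)$. Let $C$ be its inverse image in the projective
scheme $f=g=0$. Then $C$ is finite over $\Lambda$, and it is a complete
intersection of two cubic surfaces in a linear space $\PP^3_k$.

By the preceding paragraph, $C$ contains a nonempty smooth open subscheme
isomorphic to an open subset of the absolutely irreducible curve
$P(1,at,z)=0$. So Lemma~\ref{Curve} applies. Since $q>400$, it provides a
nonsingular $k$-rational point of $C$. At this point the gradients of $f$
and $g$ are independent, because this is already so for their
restrictions to $\PP^3$.
\end{proof}

\section{Minimal Models and Artin's Conjecture}\label{Models}

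In this section $K$ is a finite extension of $\QQ_p$, with ring of
integers $\OO$, uniformizer $\pi$, normalized valuation $v$, and residue
field $k$ with $q$ elements.

\begin{theorem}\label{Main}
If $q>400$, then any two cubic forms over $K$ in at least $19$ variables
have a nontrivial common zero over $K$.
\end{theorem}

\begin{proof}
By setting the extra variables equal to zero, we may assume that $n=19$.

Let $\Disc$ denote the discriminant of cubic forms in $n$ variables. For
a pair $(F,G)$ of cubic forms, let $\mathcal I(F,G)$ be the discriminant
of the binary form $\Disc(sF+tG)$ in $s,t$. Then $\mathcal I$ is a
homogeneous polynomial with integer coefficients, of some degree $N>0$,
in the coefficients of $F$ and $G$. It is not zero: over
$\overline{\QQ}$, the polynomial $\Disc$ is irreducible, so a general
line meets its zero locus transversally. Also, $\mathcal I$ is invariant
under $\SL_n\times\SL_2$. Hence a change of variables $\theta\in\GL_n$,
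together with a change $\tau\in\GL_2$ of the basis $F,G$, multiplies it
by
\begin{equation}\label{Weights}
(\det\theta)^{3N/n}\,(\det\tau)^{N/2}.
\end{equation}

The pairs with a nontrivial common zero form a closed set, because
$\PP^{n-1}(K)$ is compact. The pairs with $\mathcal I\neq0$ are dense. It
is therefore enough to treat a pair with $\mathcal I\neq0$. Among the
pairs with coefficients in $\OO$ in its orbit under
$\GL_n(K)\times\GL_2(K)$, choose $(F,G)$ with $v(\mathcal I(F,G))$
minimal. Let $f,g$ be the reductions of $F,G$ modulo $\pi$.

We claim that $f$ and $g$ span a stable pencil. Suppose that they are
dependent, or that (S1) or (S2) fails. After a transformation in
$\GL_n(\OO)\times\GL_2(\OO)$, there are then integers $l\in\{1,2\}$ and
$0\leq w\leq3l$ such that the first $l$ of the forms $f,g$ lie in the
ideal $(x_1,\dots,x_w)$. Replace $x_i$ by $\pi x_i$ for $i\leq w$, and
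divide the first $l$ of the forms $F,G$ by $\pi$. The new pair still has
coefficients in $\OO$. By \eqref{Weights}, the valuation of $\mathcal I$
has changed by
\[
N\left(\frac{3w}{19}-\frac l2\right)\leq
Nl\left(\frac9{19}-\frac12\right)<0 .
\]
This contradicts minimality and proves the claim.

By Theorem~\ref{Smooth}, the forms $f,g$ have a common zero in $k^n$ at
which their gradients are independent. In particular, this zero is not
the origin. Hensel's lemma lifts it to a nontrivial common zero of $F$
and $G$ in $\OO^n$.
\end{proof}

\begin{example}\label{Sharp}
Let $H$ be the reduced norm of a central division algebra of dimension
$9$ over $K$. The cubic forms $H(x_1,\dots,x_9)$ and
$H(x_{10},\dots,x_{18})$ have no nontrivial common zero. So the number
$19$ in \eqref{Range} cannot be lowered.
\end{example}

Since Theorem~\ref{Main} imposes no condition on $p$, it also gives
information when the residue field is small.

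\begin{corollary}
Let $K$ be any finite extension of $\QQ_p$. Two cubic forms over $K$ in
at least $19$ variables have a nontrivial common zero over the unramified
extension of $K$ of degree $m$, for every $m\geq9$. In particular, the
projective scheme that they define has a zero-cycle of degree one.
\end{corollary}

\begin{proof}
We have $q^m\geq2^9>400$. For the last assertion, take $m=9$ and $m=10$.
\end{proof}

Northey and Vishe~\cite{NV} proved the Hasse principle for nonsingular
complete intersections of two cubic hypersurfaces in $\PP^{n-1}_{\QQ}$,
when $n\geq39$. Two forms of odd degree in at least three variables
always have a nontrivial common real zero. Theorem~\ref{Main} therefore
leaves only finitely many local conditions, at a set of primes that does
not depend on the forms.

\begin{corollary}
Let $X\subset\PP^{n-1}_{\QQ}$ be a nonsingular complete intersection of
two cubic hypersurfaces, with $n\geq39$. Then $X(\QQ)\neq\emptyset$ if
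and only if $X(\QQ_p)\neq\emptyset$ for every prime $p<400$. \qed
\end{corollary}

\begin{remark}
The size of $q$ is used only in Theorem~\ref{Smooth}. The Bertini step
works for $q>196$. The value $400=(2\cdot10)^2$ comes from the genus $10$
of a curve of type $(3,3)$ in $\PP^3$. For three cubic forms, the parity
argument of Section~\ref{Components} leaves components of degree up to
$9$ in codimension $3$, and we have not been able to exclude these.
\end{remark}

\end{document}
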